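\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}

\def\on{\operatorname}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rgraph}{{\bf G}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Mod}{\on{RMod}}
\newcommand{\Mor}{\on{Mor}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\thick}{\on{thick}}
\newcommand{\sect}{\Gamma^{\on{c}}}

\title{The classification of relative Calabi--Yau categories\\ bounded by points}
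\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the proper stable $\infty$-categories with a relative Calabi--Yau structure whose boundary is a non-empty finite set of points. Over any $\mathbb{E}_\infty$-ring spectrum whose homotopy ring is a graded field, every such category that is finitely generated and connected arises as the global sections of a perverse schober on a marked surface, with only cone points as singularities. No smoothness is assumed. Over a field, the smooth ones are the topological Fukaya categories of surfaces, which gives a converse to theorems of Brav--Dyckerhoff and Christ. The same holds \'etale locally over every connective $\mathbb{E}_\infty$-ring spectrum. In the $2$-periodic setting, one obtains orbifold surfaces with cone points of arbitrary order.
\end{abstract}

\tableofcontents

\section{Introduction}

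Fix a field $k$. A right $1$-Calabi--Yau structure on a functor $\partial\colon \V\to \N$ between proper $k$-linear stable $\infty$-categories expresses a form of Poincar\'e--Lefschetz duality. It provides fiber sequences
\[
\Mor_\V(X,Y)\longrightarrow \Mor_\N(\partial X,\partial Y)\longrightarrow \Mor_\V(Y,X)^*\,,
\]
functorial in $X,Y\in \V$. In the dictionary of Brav--Dyckerhoff \cite{BD19}, the category $\V$ is a noncommutative compact oriented $1$-manifold with boundary $\N$. An ordinary $1$-manifold is bounded by finitely many points, which corresponds to $\N=\Perf(k)^{m}$.

Examples with this boundary include local systems on an interval, and perfect complexes on $\mathbb{P}^1$ with the restriction to $\{0,\infty\}$. Both belong to a larger family, the topological Fukaya categories of marked surfaces \cite{DK18,HKK17}. For framed surfaces, Brav--Dyckerhoff \cite{BD19} constructed relative left Calabi--Yau structures on these categories. Christ \cite{Chr26} extended the theory to an arbitrary base $\mathbb{E}_\infty$-ring spectrum, proved a gluing theorem for right Calabi--Yau structures, and used it to construct such structures on the global sections of perverse schobers on surfaces.\\

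These results start from a surface and produce a Calabi--Yau structure. In this paper, we show that the Calabi--Yau structure produces the surface, so that there are no other examples. We prove the following.
\begin{itemize}
\item Over a graded field, every finitely generated, connected, proper relative Calabi--Yau category bounded by points is the category of global sections of a perverse schober on a marked surface. We determine the singularities that can occur.
\item Over an ordinary field, smoothness rules out all singularities, and one obtains the topological Fukaya categories.
\item Over a connective $\mathbb{E}_\infty$-ring spectrum, the smooth examples are \'etale locally topological Fukaya categories. In particular, they have no moduli.
\item In the $2$-periodic setting, one obtains orbifold surfaces. This also classifies the $2$-periodic relative $2$-Calabi--Yau categories bounded by $1$-periodic complexes.
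\end{itemize}

We state the general classification in Section~\ref{introsec:classification} and its special cases in Section~\ref{introsec:examples}. Section~\ref{introsec:proof} outlines the proof and discusses earlier work.

\subsection{The classification}\label{introsec:classification}

We call a nonzero $\mathbb{E}_\infty$-ring spectrum $R$ a \emph{graded field} if every nonzero homogeneous element of $\pi_*R$ is invertible. The main examples are fields $k$ and the rings $k[t^{\pm1}]$ with $t$ of positive even degree. A category is \emph{finitely generated} if it is the thick closure of one object, and \emph{connected} if it is not a product of two nonzero categories.

Perverse schobers were proposed by Kapranov--Schechtman \cite{KS14}. In the framework of \cite{Chr22,Chr26}, a perverse schober on a marked surface is a constructible sheaf $\F$ of stable $\infty$-categories on a spanning ribbon graph $\rgraph$, described near each vertex by a spherical functor. We write $\sect(\rgraph,\F)$ for the category of its global sections with compact values.

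The schobers in our classification, which we call \emph{conical}, have generic stalk $\Mod_R$. Their singularities are \emph{cone points}, where the spherical functor is the forgetful functor $\Mod_A\to \Mod_R$ of an $R$-algebra $A$ of rank two. A conical schober is \emph{oriented} if its vertices carry Calabi--Yau structures that match along the edges, see Definition~\ref{def:conical}.

\begin{introthm}[Theorem~\ref{thm:main}]\label{introthm:main}
Let $R$ be a graded field and $\V$ a proper, finitely generated and connected $R$-linear category. Let $\partial\colon \V\to \Perf(R)^m$, with $m\geq 1$, be an $R$-linear functor all of whose components are nonzero. The following are equivalent.
\begin{enumerate}[(1)]
\item The functor $\partial$ admits a weak right $1$-Calabi--Yau structure.
\item There are a marked surface with a marked point on each boundary component, a spanning graph $\rgraph$, and an oriented conical perverse schober $\F$ on $\rgraph$, together with an equivalence
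\[ \V\simeq \sect(\rgraph,\F)\]
which identifies $\partial$ with the evaluation at the external edges.
\end{enumerate}
\end{introthm}

The implication from (2) to (1) is an instance of Christ's gluing theorem. Our contribution is the implication from (1) to (2). It assumes neither smoothness, nor a Serre functor, nor a $t$-structure, nor the existence of any special objects.

Nothing is lost by fixing the dimension to be $1$. Indeed, $\Perf(R)$ is $(n-1)$-Calabi--Yau only if $\pi_*R$ has a unit of degree $n-1$, and this unit converts $n$-Calabi--Yau structures on $\partial$ into $1$-Calabi--Yau structures.

The assumptions on the boundary are essential. For any finite dimensional algebra $A$, the trivial extension $A\oplus A^*[-1]$ is $1$-Calabi--Yau with empty boundary, and the inclusion $A\to A\oplus A^*$ is relative $1$-Calabi--Yau. With an empty or an arbitrary boundary, every finite dimensional algebra thus gives an example.

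\subsection{Examples: Fukaya categories of surfaces and orbifolds}\label{introsec:examples}

\noindent{\bf Fields}

Over a field, the algebras at the cone points are never smooth. We obtain an intrinsic description of the topological, or equivalently partially wrapped, Fukaya categories of surfaces.

\begin{introthm}[Theorem~\ref{thm:field}]
Let $R=k$ be a field with $\on{char}(k)\neq 2$, let $\V$ and $\partial$ be as in Theorem~\ref{introthm:main}, and assume that $\V$ is smooth. Then $\partial$ admits a weak right $1$-Calabi--Yau structure if and only if it is the boundary evaluation functor of the topological Fukaya category of a framed marked surface.
\end{introthm}

\noindent{\bf Connective ring spectra}

The next result applies for instance to commutative rings and to the sphere spectrum.

\begin{introthm}[Theorem~\ref{thm:connective}]
Let $R$ be a connective $\mathbb{E}_\infty$-ring spectrum, $\V$ a smooth and proper $R$-linear category, and $\partial\colon \V\to \Perf(R)^m$, with $m\geq1$, a functor with a weak right $1$-Calabi--Yau structure. Assume that every geometric fiber of $\V$ is connected and that no component of $\partial$ vanishes on it. Then $\V$ is, \'etale locally on $R$, the category of global sections of a perverse schober without singularities and with generic stalk $\Mod_R$. If $2$ is not a zero divisor in $\pi_0R$, then $\V$ is \'etale locally the topological Fukaya category of a framed marked surface.
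\end{introthm}

\noindent{\bf Periodic categories}

In the $2$-periodic setting, singularities occur even for smooth categories. Dyckerhoff--Kapranov \cite{DK18} describe the Fukaya category of the $n$-gon by the $\mathbb{Z}/n$-graded matrix factorizations of $z^n$. Forgetting the grading amounts to dividing the $n$-gon by its rotations, so $\on{MF}(k[[z]],z^n)$ describes an orbifold point of order $n$.

\begin{introthm}[Theorem~\ref{thm:periodic}]
Let $R=k[t^{\pm1}]$ with $|t|=2$, where $k$ is algebraically closed of characteristic zero. The cone points in Theorem~\ref{introthm:main} are classified by their order $n\in\{2,3,\dots,\infty\}$, and all orders occur. For finite $n$, the category of vanishing cycles is $\on{MF}(k[[z]],z^n)$. If $\V$ is smooth, all orders are finite.
\end{introthm}

We deduce an analogous classification of relative $2$-Calabi--Yau categories bounded by $1$-periodic complexes. It contains the $1$-periodic topological Fukaya categories used in \cite{Chr22b} to categorify the cluster algebras of surfaces.

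\subsection{The proof and related work}\label{introsec:proof}

The Calabi--Yau property says that the image of $\End(X)$ in $\End(\partial X)$ is a Lagrangian subalgebra of a product of matrix algebras. For indecomposable $X$, this subalgebra is local, which forces $\partial X$ to have rank $0$ or $2$. Every indecomposable object is therefore a \emph{loop} or an \emph{arc}. We think of the morphisms annihilated by $\partial$ as crossings.

The main step, carried out in Section~\ref{sec:embedded}, is to find a generator without crossings. On a surface, one would follow an arc from one of its ends to the first crossing and push that crossing off the end. We construct this \emph{finger move} from the duality alone. In Section~\ref{sec:schobers}, a generator without crossings then yields a semiorthogonal decomposition into elementary pieces, from which we assemble the ribbon graph and the schober.\\

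The closest classification results that we know concern the case of empty boundary. Van Roosmalen \cite{vR08} classified abelian $1$-Calabi--Yau categories. Polishchuk \cite{Pol09} classified the trigonometric solutions of the associative Yang--Baxter equation, which governs certain triple products in $1$-Calabi--Yau categories, and Lekili--Polishchuk \cite{LP19} realized these solutions in Fukaya categories of surfaces. When the surface is given, the description of objects by curves is due to Haiden--Katzarkov--Kontsevich \cite{HKK17}. For $\mathbb{Z}$-graded Fukaya categories with orbifold points of order two, see \cite{AP24,BSW24}.

Several of our tools have classical models. The finger move imitates the surgery of arcs in \cite{Hat91}. The total order in Lemma~\ref{lem:flags} plays the role of the functorial filtrations of \cite{GP68}, and the algebras of triangular matrices in Proposition~\ref{prop:pieces} are the matrix form of gentle algebras \cite{BuD17}. Lemma~\ref{lem:fusion} is a version of the known relation between semiorthogonal decompositions and spherical functors, see \cite{HLS16}. Its name is borrowed from \cite{AMM98}.

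\subsection{Notation}

An $R$-linear category is a small, idempotent complete, $R$-linear stable $\infty$-category. We apply the definitions of \cite{Chr26} to its $\on{Ind}$-completion, and we follow the numbering of the arXiv version of that paper. We write $\Mor(X,Y)$ for the $R$-module of morphisms, and set
\[ R_*=\pi_*R\,,\qquad \Hom(X,Y)=\pi_*\Mor(X,Y)\,,\qquad \End(X)=\Hom(X,X)\,.\]
All modules over $R_*$ are graded and all elements are homogeneous. A morphism may thus have any degree. Accordingly, we suppress shifts, write distinguished triangles as $X\to Y\to Z\to X$, and write $X^n$ for a sum of $n$ shifts of $X$. The thick closure of $X$ is denoted by $\thick(X)$. In a semiorthogonal decomposition $\langle \V_1,\V_2\rangle$, there are no morphisms from $\V_2$ to $\V_1$. An object $X$ is exceptional if $\Mor(X,X)\simeq R$.

\section{Calabi--Yau pairs}\label{sec:pairs}

In this section, we extract from the Calabi--Yau property a calculus of arcs and crossings, and we introduce two operations which do not increase the number of crossings.

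\subsection{Duality}

\begin{definition}\label{def:pair}
Let $R$ be an $\mathbb{E}_\infty$-ring spectrum and $M$ a finite set, whose elements we call \emph{ports}. A \emph{Calabi--Yau pair} is a proper $R$-linear category $\V$ with a functor $\partial=(\partial_a)_{a\in M}\colon \V\to \Perf(R)^M$ and a weak right $1$-Calabi--Yau structure on $\partial$, in the sense of \cite[Def.~3.3]{Chr26}. We require its restriction to $\Perf(R)^M$ to be given by units $\lambda_a\in \pi_0R$, called the \emph{traces}.
\end{definition}

By definition, there is then a fiber sequence, functorial in $X,Y\in\V$,
\begin{equation}\label{eq:CY}
\Mor(X,Y)\xrightarrow{\ \partial\ } \bigoplus_{a\in M}\Mor(\partial_aX,\partial_aY)\longrightarrow \Mor(Y,X)^*\,.
\end{equation}
The second map is adjoint to $\partial$ under the pairing $(\alpha,\beta)\mapsto \sum_a\lambda_a\on{str}(\alpha_a\beta_a)$, where $\on{str}$ is the supertrace. Every thick subcategory of $\V$ is again a Calabi--Yau pair. Over a graded field, the condition on $\lambda_a$ is automatic if $\partial_a\neq0$, since the definition in \cite{Chr26} requires this pairing to be non-degenerate.

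We use two results of Christ.
\begin{itemize}
\item The source, target and cofiber functors make $\on{Fun}(\Delta^1,\Perf(R))$ into a Calabi--Yau pair, with traces $(\lambda,-\lambda,\lambda)$ for any unit $\lambda$, see \cite[Lem.~5.6]{Chr26}. We call it the \emph{triangle}.
\item Gluing Calabi--Yau pairs along ports with opposite traces, by forming the corresponding limit of categories, gives a Calabi--Yau pair whose ports are the remaining ones, see \cite[Thm.~3.16, Rem.~3.17, Thm.~5.7]{Chr26}.
\end{itemize}

\emph{Until the end of Section~\ref{sec:embedded}, we assume that $R$ is a graded field.} Every $R$-module is then a sum of shifts of $R$. We identify it with its homotopy groups and write $\dim$ for the rank over $R_*$. The homotopy category of $\V$ is Krull--Schmidt. By Fitting's lemma, the graded algebra $\End(X)$ of an indecomposable object is local, with nilpotent radical.

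\begin{definition}
A morphism $f$ in $\V$ is \emph{interior} if $\partial f=0$. The interior morphisms form an ideal $I(X,Y)\subset \Hom(X,Y)$. We set
\[
h(X,Y)=\dim \Hom(X,Y)\,,\qquad i(X,Y)=\dim I(X,Y)\,,\qquad b(X,Y)=h(X,Y)-i(X,Y)\,,
\]
and $|X|=\sum_a\dim \partial_aX$. The object $X$ is \emph{embedded} if $i(X,X)=0$.
\end{definition}

By \eqref{eq:CY}, the images under $\partial$ of $\Hom(X,Y)$ and $\Hom(Y,X)$ are each other's annihilators. Hence
\begin{equation}\label{eq:b}
b(X,Y)+b(Y,X)=\sum_{a}\dim\partial_aX\cdot\dim\partial_aY\,.
\end{equation}
Let $\theta\colon \Hom(Y,X)^*\to \Hom(X,Y)$ be the connecting map of \eqref{eq:CY}. Its image is $I(X,Y)$, and its kernel is the annihilator of $I(Y,X)$. The functoriality of \eqref{eq:CY} gives
\begin{equation}\label{eq:natural}
f\circ\theta(\varphi)=\pm\theta\big(\varphi(-\circ f)\big)\,,\qquad \theta(\varphi)\circ g=\pm\theta\big(\varphi(g\circ -)\big)\,.
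\end{equation}
The formula $\langle \theta(\varphi),w\rangle=\varphi(w)$ thus defines a perfect pairing
\begin{equation}\label{eq:pairing}
I(X,Y)\times I(Y,X)\longrightarrow R_*\,,\qquad \langle fz,w\rangle=\pm\langle z,wf\rangle\,,
\end{equation}
where $z,w$ are interior and $f$ is arbitrary. In particular, $i(X,Y)=i(Y,X)$.

\subsection{Arcs and loops}

\begin{proposition}\label{prop:ends}
If $X\in\V$ is indecomposable, then $|X|=0$ or $|X|=2$.
\end{proposition}

\begin{proof}
Let $n_a=\dim\partial_aX$, and let $B$ be the image of $\End(X)$ in $\prod_a\End(\partial_aX)$. By \eqref{eq:b}, we have $\dim B=\frac12\sum_an_a^2$. In particular, $|X|$ is even.

Suppose that $|X|>0$. Then $B$ is local. Let $r$ be the rank of its residue division algebra. Choose a composition series of each $B$-module $\partial_aX$. All its factors have rank $r$, and the radical of $B$ acts by strictly block triangular matrices. Therefore
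\[
\frac12\sum_an_a^2=\dim B\leq r+\frac12\sum_a(n_a^2-rn_a)\,,
\]
which gives $|X|\leq2$.
\end{proof}

\begin{definition}
An indecomposable object $X$ is a \emph{loop} if $|X|=0$ and an \emph{arc} if $|X|=2$. An arc has two \emph{ends}, which lie either at two distinct ports or at the same port.
\end{definition}

For an arc $X$, we have $b(X,X)=1$ if its ports are distinct and $b(X,X)=2$ otherwise. An embedded arc is thus exceptional if and only if its ports are distinct. The identity of a loop is interior, so every embedded object is a direct sum of embedded arcs.

\begin{lemma}\label{lem:flags}
Let $X\in \V$, $a\in M$ and $U=\partial_aX$.
\begin{enumerate}[(1)]
\item Let $F\subset U$ be an $\End(X)$-submodule. Every $R_*$-linear endomorphism $\nu$ of $U$ with $\nu(U)\subset F$ and $\nu(F)=0$ is induced by an endomorphism of $X$.
\item The $\End(X)$-submodules of $U$ are totally ordered. In particular, $U$ is a cyclic module.
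\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\nu$ by zero to the other ports. For $f\in\End(X)$, the composite $\nu\circ\partial f$ has square zero and hence supertrace zero. Part (1) follows because the image of $\End(X)$ is its own annihilator.

For part (2), let $v,v'\in U$ with $v'\notin F=\End(X)v$. There is a map $\nu$ as in (1) with $\nu(v')=v$, so that $v\in \End(X)v'$.
\end{proof}

\subsection{Cutting along an arc and splitting a port}

\begin{lemma}\label{lem:projection}
Let $p\colon \V\to \V'$ be left adjoint to the inclusion of a thick subcategory. Then $i(pX,pY)\leq i(X,Y)$ for all $X,Y\in\V$.
\end{lemma}

\begin{proof}
Let $\eta$ be the unit of the adjunction and $\varphi\in\Hom(pY,pX)^*$. Every $g\colon pY\to X$ satisfies $p(g\eta_Y)=\eta_Xg$. By \eqref{eq:natural}, it follows that $\theta(\varphi)\circ\eta_X=\pm\eta_Y\circ\theta(\varphi\circ p)$, that is, $\theta(\varphi)=\pm p(\theta(\varphi\circ p))$. Thus $I(pX,pY)\subset p(I(X,Y))$.
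\end{proof}

\begin{lemma}[Cutting]\label{lem:cut}
Let $Y$ be an arc and $Z$ an object such that $Y\oplus Z$ is embedded and $\Hom(Y,Z)$ is free over $\End(Y)$. Then there is a semiorthogonal decomposition
\[ \thick(Y\oplus Z)=\langle \thick(Z'),\thick(Y)\rangle\,,\]
where $Z'$ is the cofiber of a morphism $Y^n\to Z$. The object $Z'$ is embedded and $|Z'|\leq|Z|$.
\end{lemma}

\begin{proof}
A basis defines a morphism $e\colon Y^n\to Z$ which induces an isomorphism on $\Hom(Y,-)$. Its cofiber satisfies $\Hom(Y,Z')=0$, which gives the decomposition. By Lemma~\ref{lem:projection}, $Z'$ is embedded.

Let $r_a$ be the rank of $\partial_ae$. Since $I(Y,Z)=0$ and every morphism $Y\to Z$ factors through $e$, we have
\[ n\cdot h(Y,Y)=h(Y,Z)\leq\sum_a r_a\dim\partial_aY\,.\]
Whenever $\partial_aY\neq0$, its rank equals $h(Y,Y)$. Hence $n\leq\sum_ar_a$, and $|Z'|=|Z|+2n-2\sum_ar_a\leq |Z|$.
\end{proof}

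\begin{construction}[Splitting]\label{constr:split}
Let $a\in M$. We glue the target port of a triangle to the port $a$ of $\V$, and denote the resulting Calabi--Yau pair by $\V^+$. Its objects $X^+$ consist of an object $X\in\V$ and a fiber sequence
\[ \partial_{a'}X^+\longrightarrow\partial_aX\longrightarrow\partial_{a''}X^+\]
in $\Perf(R)$. The port $a$ is replaced by $a'$ and $a''$, and
\begin{equation}\label{eq:homplus}
\Mor(X^+,Y^+)\simeq\on{fib}\big(\Mor(X,Y)\to\Mor(\partial_{a'}X^+,\partial_{a''}Y^+)\big)\,.
\end{equation}
The forgetful functor $\pi\colon\V^+\to\V$ has a fully faithful right adjoint $\iota$, with $\partial_{a'}\iota=\partial_a$ and with image the kernel of $\partial_{a''}$. By Lemma~\ref{lem:projection},
\begin{equation}\label{eq:pi}
i(\pi X^+,\pi Y^+)\leq i(X^+,Y^+)\,.
\end{equation}
The kernel of $\pi$ is generated by the exceptional arc $P$ with $\pi P=0$ and $\partial_{a'}P=R$. By \eqref{eq:homplus}, its right orthogonal is $\iota\V$, and $\partial_{a'}$ is injective on $\Hom(X^+,P)$. Thus $i(X^+,P)=0$ for all $X^+$.

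A submodule $U'\subset U=\partial_aX$ defines a lift $X^+$ with $\partial_{a'}X^+=U'$ and $|X^+|=|X|$. We call the lift \emph{generic} if $\End(X)\to\Hom(U',U/U')$ is surjective. In this case, \eqref{eq:homplus} and \eqref{eq:b} show that $h$ and $b$ both drop by $\dim U'\cdot\dim U/U'$. Hence $i(X^+,X^+)=i(X,X)$.
\end{construction}

We call $G\in\V$ \emph{separated} if it is a direct sum of arcs and $\dim\partial_aG\leq1$ for all ports $a$.

\begin{lemma}\label{lem:separate}
Let $G=\bigoplus_jG_j$ be a finite direct sum of arcs. After splitting ports finitely many times, $G$ lifts to a separated object $\bigoplus_jG_j^+$, with $G_j^+$ an arc lifting $G_j$ and $i(G_j^+,G_l^+)=i(G_j,G_l)$ for all $j,l$.
\end{lemma}

\begin{proof}
Suppose that $\dim\partial_aG\geq2$. By Lemma~\ref{lem:flags}, the $\End(G)$-module $\partial_aG$ has a generator, and its span over $R_*$ defines a generic lift $G^+$. A loop in $\V^+$ is the image under $\iota$ of a loop in $\V$, so $G^+$ is a sum of arcs. Since $\pi$ does not increase $|{-}|$ and $|G^+|=|G|$, it maps each of these arcs to an arc. The inequalities \eqref{eq:pi} for the summands add up to an equality, so they are all equalities. We repeat this until the lift is separated.
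\end{proof}

\section{Embedded generators}\label{sec:embedded}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:embedded}
Let $\V$ be a Calabi--Yau pair over a graded field and let $\V_{\on{arc}}$ be the thick closure of its arcs.
\begin{enumerate}[(1)]
\item The thick closure of finitely many arcs is generated by an embedded object.
\item There is a product decomposition $\V\simeq\V_{\on{arc}}\times\V_0$ with $\partial|_{\V_0}=0$.
\end{enumerate}
\end{theorem}

\subsection{The finger move}

The following picture guides the construction, but is not used in the proof. An arc $X$ starts at the port $a$ and first crosses the arc $Y$, which has ports $c,c'$. Dragging $Y$ along $X$ into $a$ breaks $Y$ into an arc $C$ from $a$ to $c$ and an arc $D$ from $a$ to $c'$.

\begin{proposition}\label{prop:finger}
Let $G$ be separated, $X$ an indecomposable summand with $I(G,X)\neq0$, and $a$ one of the ports of $X$. There exist an indecomposable summand $Y$ of $G$, possibly equal to $X$, with ports $c,c'$, and a triangle in $\thick(G)$
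\[
D\xrightarrow{\ \delta\ }C\xrightarrow{\ f\ }Y\xrightarrow{\ q\ }D\,,
\]
where $C$ is an arc with ports $a,c$ and $D$ is an arc with ports $a,c'$. Furthermore, $\delta$ factors as $D\xrightarrow{u}X\xrightarrow{g}C$, and the following hold.
\begin{enumerate}[(1)]
\item $\delta\circ\Hom(G,D)=0$ and $\Hom(C,G)\circ\delta=0$.
\item $g\circ I(C,X)=0$, $b(C,G)=1$ and $\partial_cf\neq0$.
\item $\delta\circ\End(D)$ has rank one.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $G$ is separated, $J=I(G,G)$ is the radical of $\End(G)$, and the quotient is a product of copies of $R_*$. In particular, every morphism $G\to X$ is the sum of an interior morphism and a multiple of the projection.

\medskip
\noindent{\bf Step 1: The arc $C$.} A basis of $I(G,X)$ defines a nonzero interior morphism $x$, which we complete to a triangle
\[ G^n\xrightarrow{\ x\ }X\xrightarrow{\ j\ }K\xrightarrow{\ p\ }G^n\,.\]
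The map $\partial j$ is injective. Let $v$ span $\partial_aX$. We can decompose $K=C\oplus C'$ and $j=(g,g')$, with $C$ indecomposable and $\partial g(v)\neq0$. Then $C$ is an arc. The morphism $g$ is not invertible, since otherwise $j$ would be a split monomorphism and $x=0$.

We claim that $g'\neq0$. Otherwise, $\on{cof}(g)$ is a summand of $G^n$ and $\partial g$ is injective. As $|X|=|C|$, this gives $|\on{cof}(g)|=0$. But $G$ has no loop as a summand, so $g$ would be invertible.

Both $g$ and $g'$ annihilate $I(G,X)$. Together with $g'\neq0$, the above description of $\Hom(G,X)$ gives
\begin{equation}\label{eq:star}
g'z=0\ \Longrightarrow\ gz=0\qquad\text{for all }z\in\Hom(G,X)\,.
\end{equation}

\noindent{\bf Step 2: The triangle.} Choose $f\colon C\to Y$, with $Y$ a sum of shifts of summands of $G$, such that $\Hom(Y,G)\to\Hom(C,G)$ is a projective cover of $\End(G)$-modules. We complete $f$ to a triangle as in the statement. Every morphism $C\to G$ factors through $f$, so $\Hom(C,G)\circ\delta=0$.

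In particular, $p\circ(\delta,0)=0$. There is hence a morphism $u\colon D\to X$ with $gu=\delta$ and $g'u=0$. Now \eqref{eq:star} gives $\delta\circ\Hom(G,D)=0$. This proves (1).

\medskip
\noindent{\bf Step 3: The object $Y$ is indecomposable.} We first show that
\begin{equation}\label{eq:radical}
I(C,G)=J\circ\Hom(C,G)\,.
\end{equation}
Let $\varphi\in\Hom(C,G)^*$ vanish on $J\circ\Hom(C,G)$. The functional $\varphi(-\circ f)$ then vanishes on $I(Y,G)$, so it lies in the kernel of $\theta$. By \eqref{eq:natural}, we have $f\circ\theta(\varphi)=0$. The morphism $\theta(\varphi)\colon G\to C$ thus factors through $\delta$, and it is zero by (1). This means that $\varphi$ vanishes on $I(C,G)$, which proves \eqref{eq:radical}.

There are two consequences. First, $I(C,X)=I(G,X)\circ\Hom(C,G)$ is annihilated by $g$. Second, the top of the module $\Hom(C,G)$ has rank $b(C,G)$, so this is the number of indecomposable summands of $Y$.

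Let $z\colon C\to G$. The $X$-component of $zg$ is not invertible, since $C$ is indecomposable and $g$ is not invertible. It is hence interior. The other summands of $G$ have no end at $a$, so $\partial z$ annihilates $\partial g(v)$. The quotient of $\partial C$ by $\partial g(v)$ has rank one and lies at some port $c$. Since $\dim\partial_cG\leq1$, we find $b(C,G)\leq1$. On the other hand, $Y\neq 0$, because otherwise $\delta$ would be invertible, and (1) would contradict $g\neq0$.

Thus $Y$ is a single summand of $G$, and $\partial f$ has rank one and is supported at $c$. This proves (2). Let $c'$ be the other port of $Y$. Applying $\partial$ to the triangle shows that $\partial\delta$ has rank one, and that $\partial D$ has rank two and lies at the ports $a,c'$.

\medskip
\noindent{\bf Step 4: The object $D$.} Let $w\in I(C,D)$. Then $\delta w=g(uw)=0$ by (2), so $w=qw_1$ for some $w_1\colon C\to Y$. Since $b(C,Y)=1$ and $qf=0$, we can subtract a multiple of $f$ to make $w_1$ interior. Hence $I(C,D)=q\circ I(C,Y)$. By the duality \eqref{eq:pairing}, the map
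\begin{equation}\label{eq:injective}
-\circ q\colon I(D,C)\longrightarrow I(Y,C)
\end{equation}
is injective.

Let $e\in\End(D)$. By (1), we have $\delta eq=0$. So $\partial(\delta e)$ vanishes on $\on{im}\partial q=\ker\partial\delta$ and takes values in $\on{im}\partial\delta$. It therefore equals $\mu\,\partial\delta$ for some $\mu\in R_*$. The morphism $\delta e-\mu\delta$ is interior and lies in the kernel of \eqref{eq:injective}, so it vanishes. This proves (3).

Finally, suppose that $e$ is the projector onto a summand of $D$ which is a loop. Then $\mu=0$ and $\delta e=0$, so the loop is a summand of $Y$. This is impossible, and $D$ is an arc.
\end{proof}

We record the numerical consequences. Let $\rho=\dim(\delta\circ\Hom(C,D))$. For every summand $Z$ of $G$, the long exact sequences of the triangle give
\begin{align}
h(Z,C)+h(Z,D)&=h(Z,Y)\,,& h(C,Z)+h(D,Z)&=h(Y,Z)\,,\label{eq:num1}\\
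h(C,C)+h(C,D)&=h(C,Y)+2\rho\,,& h(D,C)+h(D,D)&=h(D,Y)+2\,.\label{eq:num2}
\end{align}
Adding up yields
\begin{equation}\label{eq:num3}
h(C\oplus D,C\oplus D)=h(Y,Y)+2+2\rho\,.
\end{equation}
Since $\delta=gu$ and $g\circ I(C,X)=0$, we have $\rho\leq b(C,X)\leq1$. If $Y\neq X$, then $b(C,X)=0$ by (2), so that $\rho=0$.

\subsection{Removing all crossings}

The inductions in this section run over all Calabi--Yau pairs at once. By \eqref{eq:pi}, the functor $\pi$ maps embedded generators of $\thick(G^+)$ to embedded generators of $\thick(G)$. Lemma~\ref{lem:separate} therefore allows us to assume at each step that $G$ is separated.

For a self-crossing, the finger move need not decrease the total number of crossings. It does, however, simplify each of the two resulting arcs.

\begin{lemma}\label{lem:onearc}
For every arc $X$, the category $\thick(X)$ is generated by finitely many embedded arcs.
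\end{lemma}

\begin{proof}
We use induction on $s=i(X,X)$. We may assume that $s>0$ and that $X$ has distinct ports $a,a_1$. Apply Proposition~\ref{prop:finger} to $G=X$. Then $Y=X$ and $\thick(X)=\thick(C\oplus D)$, so it suffices to show that $i(C,C)<s$ and $i(D,D)<s$.

The object $C\oplus D$ has three ends at $a$ and one at $a_1$, so $b(C\oplus D,C\oplus D)=5$. As $h(X,X)=s+1$, equation \eqref{eq:num3} gives
\[ i(C\oplus D,C\oplus D)=s-2+2\rho\,.\]
This settles the case $\rho=0$.

Suppose that $\rho=1$. There is then a morphism $w\colon C\to D$ such that $uw$ is not interior. The map $\partial(uw)$ is a nonzero multiple of $\partial f$, so $D$ has an end at $c$. The ports of $D$ are $a,c'$, and $\{c,c'\}=\{a,a_1\}$, so $c=a$. Thus $b(C,C)=2$ and $b(D,D)=1$. Equations \eqref{eq:num1} and \eqref{eq:num2} become
\begin{gather*}
h(C,X)+h(D,X)=s+1\,,\qquad i(C,C)=h(C,X)-h(C,D)\,,\\
i(D,D)=s+2-h(C,X)-h(D,C)\,.
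\end{gather*}
The morphisms $f,u,w,\delta$ are nonzero. It follows that $i(C,C)<s$, and that $i(D,D)<s$ unless $h(C,X)=1$.

We assume $h(C,X)=1$ and derive a contradiction. In this case $i(C,X)=0$, so $h(X,C)=b(X,C)=1$ by \eqref{eq:b}. Thus $g$ spans $\Hom(X,C)$. We have $fg\neq0$, since otherwise $g$ would factor through $\delta$ and vanish by part (1) of Proposition~\ref{prop:finger}. Further, $i(C,C)\geq0$ forces $h(C,D)=1$, so $u$ induces an isomorphism $\Hom(C,D)\simeq\Hom(C,X)$.

Consider the exact endofunctor
\[ T=\on{cof}\big(\Mor(C,-)\otimes C\longrightarrow\on{id}_\V\big)\,.\]
Up to a shift, $TX\simeq D$, so we may view $u$ as a morphism $TX\to X$. Its cofiber is right orthogonal to $C$ and hence fixed by $T$. For every $n\geq0$, the morphism $T^nu\colon T^{n+1}X\to T^nX$ therefore induces an isomorphism on $\Hom(C,-)$. Thus $\Hom(C,T^nX)$ is spanned by a single morphism $f_n$, through which $f$ factors. In particular, $f_ng\neq0$. Applying $\Hom(X,-)$ to the triangle
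\[ C\xrightarrow{\ f_n\ }T^nX\longrightarrow T^{n+1}X\longrightarrow C\]
gives $h(X,T^{n+1}X)=h(X,T^nX)-1$ for all $n\geq0$. This is impossible, because these ranks are finite and non-negative.
\end{proof}

\begin{lemma}\label{lem:manyarcs}
If $G$ is a finite direct sum of embedded arcs, then $\thick(G)$ has an embedded generator.
\end{lemma}

\begin{proof}
We use induction on $i(G,G)$, and may assume that $G$ is separated and not embedded. Apply Proposition~\ref{prop:finger} to a summand $X$ with $I(G,X)\neq0$. We have $Y\neq X$, since otherwise \eqref{eq:num1} would give $1=h(X,X)=h(C,X)+h(D,X)\geq2$.

Hence $\rho=0$, and the ports $a,c,c'$ are distinct. By \eqref{eq:num3} and \eqref{eq:b},
\[ h(C\oplus D,C\oplus D)=3=b(C\oplus D,C\oplus D)\,,\]
so $C$ and $D$ are embedded. Let $G'$ be obtained from $G$ by replacing $Y$ with $C\oplus D$. It generates $\thick(G)$. By \eqref{eq:num1} and \eqref{eq:num3}, we have $h(G',G')=h(G,G)+2$. The number of ends at $a$ rises from $1$ to $3$ and is unchanged at the other ports, so $b(G',G')=b(G,G)+4$. Thus $i(G',G')=i(G,G)-2$.
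\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedded}]
Part (1) is the combination of Lemmas~\ref{lem:onearc} and~\ref{lem:manyarcs}.

For part (2), note that a loop $L$ satisfies $h(L,Z)=i(L,Z)=h(Z,L)$ for all $Z$. It thus suffices to show that $L\in\V_{\on{arc}}$ whenever $\Hom(X,L)\neq0$ for some arc $X$. The remaining loops then generate the factor $\V_0$.

By part (1), we can take $X$ to be embedded. We can further assume that $X$ is exceptional. Otherwise, Lemma~\ref{lem:separate} gives an exceptional lift $X^+$, with $\Hom(X^+,\iota L)=\Hom(X,L)$. If $\iota L$ lies in the thick closure of arcs, then it lies in that of an embedded object by part (1), and so does $L=\pi\iota L$.

Consider the triangle $\Mor(X,L)\otimes X\to L\to L'\to \Mor(X,L)\otimes X$, in which $\Hom(X,L')=0$. Suppose that a loop $L''$ is a summand of $L'$. Then $h(L'',X)=h(X,L'')=0$, so the inclusion of $L''$ lifts to $L$. Hence $L''\simeq L$, which contradicts $\Hom(X,L)\neq0$. So $L'$ is a sum of arcs, and $L\in\V_{\on{arc}}$.
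\end{proof}

\section{Perverse schobers from Calabi--Yau pairs}\label{sec:schobers}

We first show that semiorthogonal decompositions of Calabi--Yau pairs are gluings of ribbon graphs. We then decompose a pair with an embedded generator into pieces whose graphs can be written down.

\subsection{Conical schobers and fusion}

In this subsection, $R$ is any $\mathbb{E}_\infty$-ring spectrum. Ribbon graphs may be disconnected. We call a ribbon graph \emph{marked} if each boundary component of its thickening meets an external edge. Placing a marked point between any two consecutive external edges turns the thickening into a marked surface spanned by the graph. Passing from an external edge to the next one along the boundary defines the \emph{boundary permutation}.

\begin{definition}\label{def:conical}
A \emph{conical schober} is a perverse schober $\F$ on a ribbon graph $\rgraph$, in the sense of \cite[Def.~4.11]{Chr26}, which has the value $\Mod_R$ on each edge and is given at each vertex by one of the following.
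\begin{itemize}
\item At a trivalent vertex: $\on{Fun}(\Delta^1,\Mod_R)$, with the source, target and cofiber functors.
\item At a bivalent vertex: $\Mod_R$, with two shift functors.
\item At a univalent vertex: either the zero category, or $\Mod_A$ with the forgetful functor. Here $A$ is an $R$-algebra whose underlying module is a sum of two shifts of $R$. We call the vertex a \emph{cap} in the first case and a \emph{cone point} in the second.
\end{itemize}
We call $\F$ \emph{oriented} if the compact objects at each vertex are equipped with the structure of a Calabi--Yau pair, such that the two traces on each internal edge are opposite.
\end{definition}

The cone points are the only singularities of $\F$. Let $\sect(\rgraph,\F)$ be the limit of the categories of compact objects. Its $\on{Ind}$-completion is the category of locally compact global sections of \cite[Def.~4.14]{Chr26}. If $\F$ is oriented, the gluing theorem makes $\sect(\rgraph,\F)$ into a Calabi--Yau pair whose ports are the external edges.

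A \emph{model} of a Calabi--Yau pair $\V$ is an oriented conical schober on a marked ribbon graph with an equivalence $\V\simeq\sect(\rgraph,\F)$, compatible with the functors $\partial_a$ and with the traces. A port with $\partial_a=0$ can be added to a model as a disjoint external edge ending in a cap.

\begin{lemma}[Fusion]\label{lem:fusion}
Let $\V=\langle\V_1,\V_2\rangle$ be a semiorthogonal decomposition of a Calabi--Yau pair. Models of $\V_1$ and $\V_2$ give rise to a model of $\V$ with no further cone points. Its boundary permutation is a product of the two given ones.
\end{lemma}

\begin{proof}
For each $a\in M$, we take a triangle with traces $(-\lambda_a,\lambda_a,-\lambda_a)$. We glue its source to the port $a$ of $\V_2$ and its cofiber to the port $a$ of $\V_1$. The objects of the resulting category $\mathcal{W}$ consist of $X_1\in\V_1$, $X_2\in\V_2$ and a fiber sequence $\partial X_2\to U\to\partial X_1$. There is a semiorthogonal decomposition $\mathcal{W}=\langle\V_1,\V_2\rangle$ with
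\[ \Mor_{\mathcal{W}}(X_1,X_2)\simeq\Mor(\partial X_1,\partial X_2)\,.\]
Applying $\partial$ to the functorial fiber sequence $X_2\to X\to X_1$ defines a functor $\V\to\mathcal{W}$ with $U=\partial X$. It is the identity on $\V_1$ and $\V_2$, and it acts on $\Mor(X_1,X_2)$ by $\partial$. This map is an equivalence by \eqref{eq:CY}, because $\Mor(X_2,X_1)=0$. Hence $\V\simeq\mathcal{W}$.

We perform the same gluing on the two ribbon graphs. All the new trivalent vertices carry the same cyclic order. Starting from an external edge, the boundary thus follows a boundary segment of one graph, then a boundary segment of the other graph, and then arrives at an external edge. Every boundary segment is traversed in this way. So the new graph is marked and has the stated boundary permutation.
\end{proof}

\begin{lemma}\label{lem:framing}
Suppose that $2\neq0$ in $\pi_0R$. Let $\F$ be an oriented conical schober without cone points on a connected marked ribbon graph. Then the monodromy of $\F$ is trivial with respect to some framing of the surface.
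\end{lemma}

\begin{proof}
We use the transport and monodromy of \cite[Section~4.3]{Chr26}. Every non-trivial free homotopy class of loops is represented by a closed edge path without backtracking. As all valencies are at most three, we can push this path off the vertices to a curve $\gamma$ which turns by one step at each vertex.

The transport along one step is a shift $[n]$. It is realized by an object of the vertex category with the values $R$ and $R[n]$ at the two halfedges and the value $0$ at any other halfedge. The composite in \eqref{eq:CY} vanishes on the identity of this object, so the two traces satisfy $\mu_0+(-1)^n\mu_1=0$. The trace changes its sign once more along the next edge. Since the traces are units and $2\neq0$, the transport along $\gamma$ is an even shift.

The curve $\gamma$ has winding number zero with respect to the line field of the ribbon graph. Its monodromy with respect to a framing therefore differs from the transport by the shift by its winding number, up to sign, and this number is even. So all monodromies are even shifts. Changing the framing by a class in $H^1(-,\mathbb{Z})$ changes these shifts by twice this class. As the fundamental group is free, we can make them all vanish.
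\end{proof}

A schober without singularities is determined by its generic stalk and monodromy \cite[Prop.~4.34]{Chr26}. In the situation of Lemma~\ref{lem:framing}, $\sect(\rgraph,\F)$ is thus the $R$-linear topological Fukaya category of a framed marked surface.

\subsection{Segments, cones and handles}

From now until the end of this section, $R$ is again a graded field.

\begin{definition}
A Calabi--Yau pair $\T$ is
\begin{itemize}
\item a \emph{segment}, if it is generated by an exceptional arc,
\item a \emph{cone}, if it is generated by an embedded arc with both ends at the same port,
\item a \emph{handle}, if $\partial$ is concentrated at one port $a$, and its splitting $\T^+$ at $a$ has a full exceptional collection of three arcs, each with ports $a',a''$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:models}
Segments and handles have models without cone points. A cone has a model with one cone point.
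\end{lemma}

\begin{proof}
A segment is modeled by a bivalent vertex.

Let $\T$ be a handle. Lemma~\ref{lem:fusion} gives a model of $\T^+$ whose boundary permutation is the cube of the transposition $(a'\,a'')$. So $a'$ and $a''$ lie on the same boundary component, and the graph remains marked if we attach a cap to $a''$. The result is a model of $\ker\partial_{a''}\simeq\T$.

Let $\T=\thick(Y)$ be a cone at the port $a$, and let $A=\Mor(Y,Y)$. By Lemma~\ref{lem:flags}, the module $\partial_aY$ is cyclic over $\End(Y)$. Both have rank two, so it is free of rank one. After shifting $Y$, the Yoneda lemma gives $\partial_a\simeq\Mor(Y,-)$. Thus $\partial_a$ is the forgetful functor $\Perf(A)\to\Perf(R)$.

It remains to see that this functor is spherical. By \eqref{eq:CY}, its twist is given by the bimodule $A^*$. The algebra $\pi_*A$ has a basis $1,\varepsilon$, and the coefficient of $\varepsilon$ is a Frobenius form. So $A^*$ is free of rank one on either side, and hence invertible. The cotwist is given by the module $\on{fib}(A^*\to R)$, which has rank one.
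\end{proof}

\begin{proposition}\label{prop:pieces}
A Calabi--Yau pair $\V$ with an embedded generator $W$ has a finite semiorthogonal decomposition into segments, cones and handles.
\end{proposition}

\begin{proof}
We use induction on $|W|$. We can assume that $W\neq 0$ and that no two indecomposable summands of $W$ are shifts of each other. Suppose that $W=Y\oplus Z$, with $Y$ an arc and $\Hom(Y,Z)$ free over $\End(Y)$. Then Lemma~\ref{lem:cut} splits off a segment or a cone, and the induction hypothesis applies to $Z'$. This covers the case in which $\End(Y)$ is a division algebra for some summand $Y$.

We may therefore assume that each indecomposable summand has both ends at one port and has residue algebra $R_*$. Choose a port $a$ with $U=\partial_aW\neq0$. The simple $\End(W)$-modules have rank one. By Lemma~\ref{lem:flags}, the submodules of $U$ thus form a complete flag $U=F_1\supset F_2\supset\cdots$. Choose vectors $e_l\in F_l\setminus F_{l+1}$, each lying in the boundary of a single summand. By the same lemma, every matrix unit $e_l\mapsto e_{l'}$ with $l<l'$ comes from $\End(W)$. Since $W$ is embedded, these matrix units give bases of the modules of morphisms between distinct summands at $a$. The summands at $a$ are orthogonal to all others.

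Write $W=Y\oplus Z$, where $Y$ is a summand with boundary spanned by $e_r,e_s$, such that $r<s$ and $s-r$ is minimal. If $s=r+1$, then $\Hom(Y,Z)$ is free over $\End(Y)$ on the matrix units $e_s\mapsto e_l$ with $l>s$, and we are done.

Suppose that $s>r+1$. Write $Z=Y'\oplus Z_0$, where $Y'$ is the summand containing $e_{r+1}$. By minimality, the index of its other basis vector lies outside of $[r,s]$. Hence $h(Y,Y')$ is odd, and so is $h(Y',Y)=4-h(Y,Y')$. We show that $\T=\thick(Y\oplus Y')$ is a handle which splits off.

Split the port $a$. The span of $e_1,\dots,e_r$ defines a generic lift $W^+=Y^+\oplus Y'^+\oplus Z_0^+$. The object $W^+\oplus P$ is an embedded generator of $\V^+$, the arc $Y^+$ is exceptional, and $\T^+=\thick(Y^+\oplus Y'^+\oplus P)$.

We cut along $Y^+$. By Lemma~\ref{lem:cut}, applied both to the sum and to each summand, $Y'^+\oplus P\oplus Z_0^+$ projects to an embedded object $Q_1\oplus Q_2\oplus Z_1$ with $|Q_1|,|Q_2|\leq2$ and $|Z_1|\leq|Z_0|$. The projection of $\iota Y'$ is an iterated extension of shifts of $Q_1$ and $Q_2$. Its rank at $a''$ is $h(Y^+,\iota Y')=h(Y,Y')$, which is odd. One of $Q_1,Q_2$, which we call $Q$, therefore has odd rank at $a''$ and is an exceptional arc. Cutting along $Q$, we obtain an embedded object $Q'\oplus Z_2$ with $|Q'|\leq2$ and $|Z_2|\leq|Z_0|$, and
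\[ \T^+=\langle\thick(Q'),\thick(Q),\thick(Y^+)\rangle\,.\]

The function $h$ modulo $2$ is a bilinear form on $K_0(\T^+)$. Its Gram matrix on $P,\iota Y,\iota Y'$ is block triangular, with diagonal blocks $(1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and hence invertible. These three classes are integral combinations of the classes of $Q',Q,Y^+$. The Gram matrix of the latter is triangular with diagonal $(h(Q',Q'),1,1)$. So $h(Q',Q')$ is odd, and $Q'$ is an exceptional arc. This shows that $\T$ is a handle.

A third cut, along $Q'$, gives $\V^+=\langle\thick(Z_3),\T^+\rangle$, with $Z_3$ embedded and $|Z_3|\leq|Z_0|<|W|$. Since $P\in\T^+$, we have $Z_3\in\iota\V$. The decomposition thus restricts to $\iota \V$, giving $\V=\langle\thick(\pi Z_3),\T\rangle$. The induction hypothesis applies to $\pi Z_3$.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:main}
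Let $\V$ be a finitely generated Calabi--Yau pair over a graded field. Then $\V\simeq\V_{\on{arc}}\times\V_0$, where $\partial|_{\V_0}=0$ and $\V_{\on{arc}}$ has a model. The cone points of this model correspond to the cones in a semiorthogonal decomposition of $\V_{\on{arc}}$ into segments, cones and handles. In particular, Theorem~\ref{introthm:main} holds.
\end{theorem}

\begin{proof}
The product decomposition is part (2) of Theorem~\ref{thm:embedded}. The factor $\V_{\on{arc}}$ is finitely generated, hence generated by finitely many arcs, and hence by an embedded object. We now combine Proposition~\ref{prop:pieces} with Lemmas~\ref{lem:models} and~\ref{lem:fusion}.

Assume condition (1) of Theorem~\ref{introthm:main}. Since $\V$ is connected and $\partial\neq0$, we have $\V_0=0$. Each component of the ribbon graph has an external edge $a$, and $\partial_a\neq0$, so it contributes a nonzero factor to $\V$. The graph is therefore connected, which gives (2). The converse follows from the gluing theorem.
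\end{proof}

\section{Examples}\label{sec:examples}

We now specialize the base ring. We use that the components of a semiorthogonal decomposition of a smooth category are smooth, since they are iterated localizations of it. In the model of a smooth pair given by Theorem~\ref{thm:main}, the algebras at the cone points are thus smooth.

\subsection{Topological Fukaya categories over a field}

\begin{theorem}\label{thm:field}
Let $R=k$ be a field, let $\V$ and $\partial$ be as in Theorem~\ref{introthm:main}, and assume that $\V$ is smooth.
\begin{enumerate}[(1)]
\item If $\partial$ admits a weak right $1$-Calabi--Yau structure, then $\V$ has a semiorthogonal decomposition into segments and handles, and hence a model without singularities.
\item If $\on{char}(k)\neq2$, then $\partial$ admits such a structure if and only if it is the boundary evaluation functor of the topological Fukaya category of a framed marked surface. In this case, $\partial$ also admits a right $1$-Calabi--Yau structure.
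\end{enumerate}
\end{theorem}

\begin{proof}
For part (1), we show that the algebra $A$ of a cone is not smooth. Its cohomology is local of dimension two. If it is a field, then the trace of this field over $k$ vanishes by \eqref{eq:CY}. The extension is then inseparable and not smooth.

Otherwise, the cohomology is $k[\varepsilon]/(\varepsilon^2)$, with $\varepsilon$ of some cohomological degree $d$. In a strictly unital minimal model, $m_n(\varepsilon,\dots,\varepsilon)$ has degree $n(d-1)+2$. For $n\geq3$, this is neither $0$ nor $d$, so $A$ is formal. The module $k$ is then not perfect, so $A$ is not smooth.

Part (2) follows from part (1) and Lemma~\ref{lem:framing}. The converse and the last assertion hold because the boundary evaluation functor of a framed surface has a right $1$-Calabi--Yau structure \cite[Thm.~5.8]{Chr26}.
\end{proof}

\subsection{Connective ring spectra}

Let $R$ be a connective $\mathbb{E}_\infty$-ring spectrum and $\V$ a smooth and proper $R$-linear category. Fix a geometric point $x\colon\pi_0R\to\kappa$. An \'etale neighborhood of $x$ is a factorization $R\to R'\to\kappa$ with $R'$ \'etale over $R$. We denote base change by a subscript.

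We use the following results of Antieau--Gepner \cite[Sections~3--5]{AG14}, which extend work of To\"en--Vaqui\'e \cite{TV07}. The category $\V$ is finitely generated. Its moduli stack of objects is locally geometric and locally of finite presentation over $R$, and its tangent complex at an object $X$ is $\Mor(X,X)[1]$.

\begin{lemma}\label{lem:lift}
Every exceptional object $X\in\V_\kappa$ extends to an exceptional object over an \'etale neighborhood of $x$.
\end{lemma}

\begin{proof}
The exceptional objects form an open substack of the moduli stack. Its tangent complex is $\mathcal{O}[1]$, so it is smooth over $R$, and each isomorphism class is open in its geometric fiber. Choose a smooth affine chart whose image contains $X$. The points of its fiber over $\kappa$ which map to $X$ form a non-empty open subset. A smooth scheme over $\pi_0R$ has an \'etale local section through any such subset. By smoothness, this section lifts from $\pi_0R'$ to $R'$.
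\end{proof}

\begin{theorem}\label{thm:connective}
Let $\partial\colon\V\to\Perf(R)^m$, with $m\geq1$, carry a weak right $1$-Calabi--Yau structure. Assume that $\V_\kappa$ is connected and that no component of $\partial$ vanishes on $\V_\kappa$. Then $\V_{R'}$ has a model without cone points for some \'etale neighborhood $R'$ of $x$. If $2$ is not a zero divisor in $\pi_0R$, then $\V_{R'}$ is the topological Fukaya category of a framed marked surface.
\end{theorem}

\begin{proof}
A perfect module which vanishes at $x$ vanishes on a Zariski neighborhood of $x$. The same holds for objects of proper categories, by considering their endomorphisms. We use this freely to shrink $R'$. The traces are nonzero at $x$, so we may assume that they are units.

By Theorem~\ref{thm:field}, we have $\V_\kappa=\langle\T_1,\dots,\T_n\rangle$, where each $\T_l$ is a segment or a handle. We extend each $\T_l$ to a finitely generated right admissible subcategory $\widetilde{\T}_l\subset\V_{R'}$ which has a model without cone points.

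If $\T_l$ is a segment, we extend its generator by Lemma~\ref{lem:lift}. After shrinking, the value of each $\partial_a$ on the extension is zero or a shift of $R'$. The subcategory it generates is thus modeled by a bivalent vertex.

If $\T_l$ is a handle at $a$, we split $a$. The category $\V^+$, the functors $\pi,\iota$ and the object $P$ of Construction~\ref{constr:split} are defined over $R$. We extend the three exceptional arcs generating $\T_l^+\subset\V^+_\kappa$. After shrinking, they form an exceptional collection, which generates a subcategory $\mathcal{E}\subset\V_{R'}^+$. We may assume that $P\in\mathcal{E}$, since its projection to $\mathcal{E}^\perp$ vanishes at $x$. Then $\mathcal{E}^\perp\subset\iota\V_{R'}$. Hence
\[ \widetilde{\T}_l=\pi\mathcal{E}\simeq\mathcal{E}\cap\ker\partial_{a''}\]
is right admissible in $\V_{R'}$ and has fiber $\T_l$. As in Lemma~\ref{lem:models}, it is modeled by the fusion of three segments with a cap at $a''$.

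The morphisms from $\widetilde{\T}_l$ to $\widetilde{\T}_{l'}$ with $l>l'$ vanish at $x$, so after shrinking these subcategories are semiorthogonal. The projection of a generator of $\V_{R'}$ to their common right orthogonal also vanishes at $x$. Shrinking once more, we obtain $\V_{R'}=\langle\widetilde{\T}_1,\dots,\widetilde{\T}_n\rangle$.

Lemma~\ref{lem:fusion} now gives a model of $\V_{R'}$. Its graph is connected, as in the proof of Theorem~\ref{thm:main}. If $2$ is not a zero divisor in $\pi_0R$, it is nonzero in the flat extension $\pi_0R'$, and Lemma~\ref{lem:framing} applies.
\end{proof}

\subsection{Periodic categories and orbifolds}

Let $k$ be algebraically closed of characteristic zero and $R=k[t^{\pm1}]$ with $|t|=2$. We regard $R$-algebras as $\mathbb{Z}/2$-graded $A_\infty$-algebras over $k$. For $n\geq2$, let $A_n=k\oplus k\varepsilon$ be the strictly unital $A_\infty$-algebra with $\varepsilon$ odd, $m_n(\varepsilon,\dots,\varepsilon)=1$, and $m_l(\varepsilon,\dots,\varepsilon)=0$ for $l\neq n$. Let $A_\infty$ be the exterior algebra on $\varepsilon$. For finite $n$, Dyckerhoff \cite{Dyc11} gives an equivalence $\Perf(A_n)\simeq\on{MF}(k[[z]],z^n)$.

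Let $\N=\Perf(k[s^{\pm1}])$, with $|s|=1$ and $s^2=t$, be the category of $1$-periodic complexes. It is smooth and proper over $R$ and has a right $1$-Calabi--Yau structure \cite[Lem.~6.6]{Chr26}.

\begin{theorem}\label{thm:periodic}
\begin{enumerate}[(1)]
\item The algebras at the cone points of oriented conical schobers over $R$ are precisely the $A_n$ with $2\leq n\leq\infty$. If $\V$ in Theorem~\ref{introthm:main} is smooth, it has a model in which only finite $n$ occur.
\item Let $\V$ be proper, finitely generated and connected over $R$. Let $\partial\colon\V\to\N^m$, with $m\geq 1$, have nonzero components and a weak right $2$-Calabi--Yau structure. Then $\V\simeq\sect(\rgraph,\F\otimes\on{Ind}\N)$ for an oriented conical schober $\F$, and $\partial$ is the evaluation at the external edges. If $\F$ has no cone points, then $\V$ is the $1$-periodic topological Fukaya category of a marked surface.
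\end{enumerate}
\end{theorem}

\begin{proof}
Let $A$ be the algebra at a cone point. By \eqref{eq:CY}, the identity of $A$ has supertrace zero, so the cohomology of $A$ has a basis $1,\varepsilon$ with $\varepsilon$ odd. For parity reasons, a strictly unital minimal model satisfies $m_l(\varepsilon,\dots,\varepsilon)=w_l\cdot1$ with $w_l\in k$. Up to the usual signs, it is thus encoded by the power series $w=\sum_{l\geq2}w_lz^l$, and formal changes of the coordinate $z$ induce isomorphisms. We can therefore arrange that $w=z^n$ or $w=0$. The exterior algebra, which corresponds to $w=0$, is not smooth.

Conversely, let $U$ be the free $A_n$-module of rank one, and let $\phi\colon A_n\to\End_k(U)$ be the corresponding strictly unital $A_\infty$-morphism. The elements $\phi_l(\varepsilon,\dots,\varepsilon)$ are odd and $\on{str}(\on{id}_U)=0$. The pullback of the supertrace to the normalized Hochschild complex of $A_n$ hence vanishes identically, which defines a relative dual Hochschild class. The map $\phi_1$ is injective, and its image is an isotropic subspace of half the dimension. The sequence
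\[ 0\longrightarrow A_n\longrightarrow\End_k(U)\longrightarrow A_n^*\longrightarrow0\]
is thus exact, so the class is non-degenerate. This proves part (1).

For part (2), note that $k[s^{\pm1}]\otimes_Rk[s^{\pm1}]$ is the Clifford algebra on two odd generators. This is a graded matrix algebra, so $\N\otimes\N\simeq\Perf(R)$. Tensoring with $\N$ is therefore an autoequivalence of the $\infty$-category of $R$-linear categories, and it preserves limits, properness, finite generation and connectedness.

Calabi--Yau dimensions add under tensor products by \cite[Prop.~3.9]{Chr26}, whose proof applies unchanged to weak structures. So $\V\otimes\N\to\Perf(R)^m$ has a weak right $3$-Calabi--Yau structure, and by periodicity a weak right $1$-Calabi--Yau structure. We apply Theorem~\ref{introthm:main} and tensor with $\N$ again. The last assertion follows from Lemma~\ref{lem:framing}.
\end{proof}

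\end{document}
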